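\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\quad$\blacksquare$\medskip}

\begin{document}

\title{Sharp Sobolev ranges for the Lagrangian formulation of Euler-Yang-Mills fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{AMS Classification:} 37K65, 35Q35, 35L45, 58D05, 70S15

\noindent\textbf{Keywords:} Euler-Yang-Mills equations, automorphism group, Lagrangian reduction, well-posedness, resonance, norm inflation

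\begin{abstract}
The reduction theorem of Gay-Balmaz and Ratiu for gauge-charged fluids is extended to automorphisms of class $H^s$, $s>n/2+1$, and connections of class $H^\sigma$, and the exponents for which it defines a local flow are determined. For incompressible fluids they are exactly $s\le\sigma\le s+1$. For compressible fluids only $\sigma=s+1$ works for all data. The whole interval is recovered when the velocity $v$ and the sound speed $c$ satisfy $|v|<|1-c|$. For $s\le\sigma<s+1/2$ this condition is also necessary.
\end{abstract}

\section{Introduction}

An \textbf{ideal compressible adiabatic fluid with a gauge charge}, moving on a compact oriented boundaryless Riemannian manifold $(M,g)$ of dimension $n$, obeys the \textbf{Euler-Yang-Mills equations}
\begin{equation}\label{EYM}
\left\lbrace
\begin{array}{l}
\partial_tv+\nabla_vv=\gamma\big(q,E(\cdot)+B(\cdot,v)\big)^\sharp-\rho^{-1}\grad p,\\[3pt]
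\partial_t\rho+\Div(\rho v)=0,\qquad \partial_tS+\dd S(v)=0,\\[3pt]
\partial_tq+[A_0,q]+\nabla^{\cA}_vq=0,\\[3pt]
\partial_tE+[A_0,E]=\delta^{\cA}B-\rho q\otimes v^\flat,\qquad \delta^{\cA}E=-\rho q.
\end{array}\right.
\end{equation}
Here $\cA$ is a connection on a principal $G$-bundle $P\to M$, $B$ is its curvature, and $E=-\partial_t\cA+\dd^{\cA}A_0$. The fluid has velocity $v$, density $\rho$, specific entropy $S$, specific charge $q\in\Gamma(\Ad P)$, and pressure $p=\rho^2\partial e/\partial\rho$, where $e(\rho,S)$ is the internal energy. The speed of light is $1$. In the \textbf{incompressible homogeneous case} one has $\rho=1$ and $\Div v=0$, the entropy is absent, and $p$ is a multiplier.

The Hamiltonian structure of \eqref{EYM} is due to Gibbons, Holm, and Kupershmidt [1983]. Gay-Balmaz and Ratiu [2008, Theorems 5.4 and 5.6] proved that a smooth curve $(\psi,A_0,\cA)$, with $\psi$ in the automorphism group $\mathcal{A}ut(P)$, solves the Euler-Lagrange equations of a Kaluza-Klein Lagrangian if and only if its reduction solves \eqref{EYM}. Molitor [2012] and Gay-Balmaz, Tronci, and Vizman [2010] developed this geometry further, again for smooth objects. The reduction theorem does not say whether such curves exist. For the Euler equations, the corresponding step was taken by Ebin and Marsden [1970] on groups of Sobolev diffeomorphisms.

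In the present problem there are two exponents: the fluid variables lie in $H^s$, $s>n/2+1$, and $(\cA,E)$ lies in $H^\sigma\times H^{\sigma-1}$. The theory of symmetric hyperbolic systems (Kato [1975]) puts $E$ and $B$ in the same space as the fluid, which corresponds to $\sigma=s+1$. See Xu [2011] for the Euler-Maxwell equations in this setting, and Choquet-Bruhat [1992] for relativistic Yang-Mills fluids as hyperbolic systems. The Lagrangian, however, pairs $\cA$ with the velocity of $\psi$, so it suggests $\sigma=s$. Then the Lorentz force is a full derivative rougher than the velocity it drives.

We extend the reduction theorem to Sobolev classes, add existence, uniqueness, and continuous dependence, and find all the admissible values of $\sigma$. For every $M$ with $n\ge2$, every $P$, and every $s>n/2+1$, the results are these.
\begin{enumerate}
\item[(1)] The incompressible equations are well posed for all data if and only if $s\le\sigma\le s+1$.
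\item[(2)] The compressible equations are well posed for all data if and only if $\sigma=s+1$.
\item[(3)] They are well posed for all $s\le\sigma\le s+1$ near data satisfying $|v|<|1-c|$, where $c$ is the sound speed. If $s\le\sigma<s+1/2$, they are ill posed at all other data.
\end{enumerate}
Ill-posedness always means norm inflation. Well-posedness for $\sigma=s+1$ is essentially classical. To our knowledge the other assertions are new, even for $G=S^1$.

Several ideas are borrowed. The use of Gauss' law to control the longitudinal part of $\cA$ is that of Eardley and Moncrief [1982]. The generalized vorticity is familiar for the Euler-Maxwell equations; see Ionescu and Lie [2016]. The gain of a derivative from separated characteristics goes back, for the Vlasov-Maxwell system, to Glassey and Strauss [1986] and to Bouchut, Golse, and Pallard [2004]. The closest recent work is Houamed [2026], on planar incompressible Euler-Maxwell systems in which the current is given by Ohm's law. There a subluminal velocity permits rough fields in the charge-free case, while charges inflate the vorticity. In (1) no bound on the velocity is needed, and the obstruction in (2) and (3) is acoustic.

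Notations and linear estimates are collected in \S\ref{S2}. In \S\ref{S3} we find unknowns whose equations lose no derivatives, and in \S\ref{S4} we use them to solve the Cauchy problem. The reduction theorem is proved in \S\ref{S5}. The optimality of the exponents is the subject of \S\ref{S6}.

\section{Connections, phase spaces, and linear estimates}\label{S2}

\subsection{Notations}
Throughout, $M$ is connected, $n\ge2$, $\dim G\ge1$, and $\gamma$ is an $\Ad$-invariant inner product on the Lie algebra of $G$. We fix $s>n/2+1$; note that $s>2$. The function $e$ is smooth on $(0,\infty)\times\mathbb R$, and $c^2:=\partial p/\partial\rho>0$ with $c>0$. Thus $(p,S)$, ranging over an open set, can replace $(\rho,S)$.

Fix a smooth connection $\cA^\circ$ and write $\cA=\cA^\circ+a$, with $a\in\Omega^1(M,\Ad P)$. Without a superscript, $\nabla$, $\dd$, $\delta$ refer to $\cA^\circ$ and to the Levi-Civita connection. A star denotes a smooth bilinear contraction, so that $B=B^\circ+\dd a+a*a$. We put
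\[
D:=\partial_t+\nabla_v,\qquad \Box:=\partial_t^2+\nabla^*\nabla,\qquad \Lambda:=(1+\nabla^*\nabla)^{1/2},
\]
and $\|W\|_{H^r}:=\|\Lambda^rW\|_{L^2}$. The $L^2$ projector onto divergence free vector fields is $\mathrm P_e$.

\subsection{The equations in temporal gauge}
Except in \S\ref{S5} we take $A_0=0$. The \textbf{fluid state} is $u:=(p,v,S,q)$, and $V:=(p,v)$. The evolution equations become
\begin{equation}\label{T}
\left\lbrace
\begin{array}{l}
\partial_tV+\Gamma(u)\cdot\nabla V=(0,f^\sharp),\qquad f:=\gamma\big(q,E(\cdot)+B(\cdot,v)\big),\\[3pt]
DS=0,\qquad Dq=-[a(v),q],\\[3pt]
\partial_ta=-E,\qquad \partial_tE=\delta^{\cA}B-\rho q\otimes v^\flat .
\end{array}\right.
\end{equation}
The symbol of $\Gamma(u)\cdot\nabla$ at a covector $\xi$ is
\begin{equation}\label{symbol}
\Gamma(u,\xi)(p',w)=\big(\xi(v)p'+\rho c^2\xi(w),\;\xi(v)w+\rho^{-1}p'\xi^\sharp\big),
\end{equation}
and $\operatorname{diag}(1/(\rho c^2),\rho)$ is a symmetrizer. In the incompressible case $u:=(v,q)$ and the first equation is $\partial_tv=\mathrm P_e(f^\sharp-\nabla_vv)$. In both cases
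\begin{equation}\label{Bianchi}
\partial_tB=-\dd^{\cA}E,\qquad \dd^{\cA}B=0,\qquad \partial_tN=0,\quad\text{where }N:=\delta^{\cA}E+\rho q.
\end{equation}
The last identity follows from $\delta^{\cA}\delta^{\cA}B=0$, $(\partial_t\delta^{\cA})E=0$, and $\partial_t(\rho q)=\delta^{\cA}(\rho q\otimes v^\flat)$. \textbf{Gauss' law} is $N=0$.

With $B$ as an additional unknown, \eqref{T} is a symmetrizable hyperbolic system for $(u,a,E,B)$ whose principal part depends only on $u$. Hence smooth data have a unique smooth solution for $t$ near $0$. It persists as long as $(u,a,E,B)$ is bounded in $C^1$ and $u$ stays in a compact set of states. The same energy method applies in the presence of $\mathrm P_e$. See Kato [1975] and Taylor [2011, Chapters 16 and 17].

\subsection{The phase space}
For $\sigma\ge1$, let $\cP^{s,\sigma}$ be the set of all $z=(u,a,E)\in H^s\times H^\sigma\times H^{\sigma-1}$ satisfying Gauss' law, with the topology of this product. In the incompressible case we also require $\Div v=0$.

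\begin{definition}
The equations are \textbf{well posed at} $z$ if, for some $T>0$, all data near $z$ have a unique solution in $C([0,T];\cP^{s,\sigma})$, which depends continuously on the data.

There is \textbf{norm inflation at} $z$ if there are smooth data $z_j\to z$ in $\cP^{s,\sigma}$ and times $t_j\downarrow0$ such that the smooth solutions exist on $[0,t_j]$ and their $H^s\times H^\sigma\times H^{\sigma-1}$ norms at $t_j$ tend to infinity.

A compressible state is \textbf{non-resonant} if $|v|<|1-c|$ at every point of $M$.
\end{definition}

Norm inflation rules out any solution map that is continuous at $z$ and extends the one for smooth data. By a diagonal argument, the set of points of norm inflation is closed.

\subsection{Linear estimates}
We use the Moser estimates and the product rule
\begin{equation}\label{prod}
H^\alpha\cdot H^\beta\subset H^\vartheta\quad\text{if}\quad \vartheta\le\min(\alpha,\beta),\quad\alpha+\beta>0,\quad\alpha+\beta-\vartheta>n/2.
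\end{equation}
We also use the commutator estimate
\begin{equation}\label{comm}
\|[\Lambda^\vartheta,\Phi]W\|_{L^2}\le C\|\Phi\|_{H^r}\|W\|_{H^{\vartheta-1}},\qquad r>n/2+1,\quad 1-r<\vartheta\le r,
\end{equation}
for a bundle endomorphism $\Phi$; see Kato and Ponce [1988] and Lannes [2006]. These estimates pass from $\mathbb R^n$ to $M$ by localization.

Fix $s'$ with $\max(n/2+1,s-1)<s'<s$, and let $u$ take values in a compact set $K$. Applying a power of $\Lambda$ and using \eqref{comm} reduces the next two estimates to their classical $L^2$ versions.

First, let $L(u)$ be a symmetrizable first order operator whose coefficients and symmetrizer are smooth functions of $u$. If $\|u\|_{H^s}+\|\partial_tu\|_{H^{s-1}}\le R$, then for $s-3\le\vartheta\le s$
\begin{equation}\label{hyp}
\|W(t)\|_{H^\vartheta}\le C_Ke^{C_{K,R}t}\Big(\|W(0)\|_{H^\vartheta}+\int_0^t\|(\partial_t+L(u))W\|_{H^\vartheta}\Big).
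\end{equation}
If $L$ does not depend on $u$, every $\vartheta$ is allowed.

Second, let $\mathcal L(u)$ be a second order operator whose coefficients are smooth functions of $u$ and whose principal symbol is injective on $K$. Then for $s-1\le r\le s+1$
\begin{equation}\label{ell}
\|W\|_{H^r}\le C(K,\|u\|_{H^{s'}})\big(\|\mathcal L(u)W\|_{H^{r-2}}+\|W\|_{H^{r-1}}\big).
\end{equation}

\section{Equations for the fields and for the fluid}\label{S3}

In this section and the next, $\kappa:=\sigma-s\in[0,1]$.

\subsection{Orders}
It is convenient to drop Gauss' law. Let $X^r$ be the Hilbert space with norm
\[
\|z\|_r:=\|u\|_{H^r}+\|a\|_{H^{r+\kappa}}+\|E\|_{H^{r+\kappa-1}}+\|\delta E\|_{H^{r+\kappa-1}},
\]
with $\Div v=0$ in the incompressible case. We have $N=\delta E+a*E+\rho q$ and $n/2<\sigma-1\le s$. Therefore $\cP^{s,\sigma}$ is the subset $\{N=0\}$ of $X^s$, with the induced topology.

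A subset of $X^s$ is \textbf{controlled} if it is bounded and its fluid states take values in one compact set $K$. In the compressible case with $\kappa<1$ we also require $|v|<|1-c|$ on $K$. A map $\Phi$ has \textbf{order} $j$ if, on each controlled set,
\begin{gather*}
\|\Phi(z)\|_{H^{s-j}}\le C,\qquad \|\Phi(z)\|_{H^{s+1-j}}\le C(1+\|z\|_{s+1}),\\
\|\Phi(z)-\Phi(z')\|_{H^{s-1-j}}\le C\|z-z'\|_{s-1}.
\end{gather*}
Smooth functions of $(u,a)$ have order $0$, and $\nabla$ raises the order by one. By \eqref{prod} and the Moser estimates, maps of a given order $j\in[0,1]$ form an algebra. In particular $E$, $\nabla a$, $B$, $N$, and $f$ have order $1-\kappa$. The product of maps of orders $1$ and $2$ has order $2$, because $H^{s-1}\cdot H^{s-3}$ and $H^{s-2}\cdot H^{s-2}$ are contained in $H^{s-3}$.

Put $Y:=(\nabla u,\nabla a,E,N)$. Let $\cR_1$ be the class of polynomials in $Y$ whose coefficients are smooth functions of $(x,u,a)$. Let $\cR_2$ be the class of affine expressions in $\nabla Y$ with coefficients in $\cR_1$. Elements of $\cR_j$ have order $j$. We write $\equiv_j$ for equality modulo $\cR_j$.

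The operator $\nabla$ maps $\cR_1$ to $\cR_2$. In the compressible case, \eqref{T} shows that $\partial_t(u,a)\in\cR_1$ and $\partial_tY\in\cR_2$, so $\partial_t$ also maps $\cR_1$ to $\cR_2$. In both cases $\partial_tu$ has order $1$. The identities below are for smooth solutions of \eqref{T}, and time derivatives are always eliminated by means of the equations.

\subsection{The fields}
Let $W_1:=(a,E,\dd a,\delta a,N)$. Then
\begin{equation}\label{fields}
\begin{gathered}
\partial_tE-\delta(\dd a)=\Xi,\qquad \partial_t(\dd a)+\dd E=0,\\
\partial_ta=-E,\qquad\partial_t(\delta a)=\rho q-N+a*E,\qquad\partial_tN=0,
\end{gathered}
\end{equation}
where $\Xi:=\delta^{\cA}B-\delta\dd a-\rho q\otimes v^\flat$ is a polynomial in $(a,\nabla a)$ plus a function of $u$. This is a symmetric hyperbolic system with a fixed principal part, and its right hand side has order $1-\kappa$.

\subsection{The generalized vorticity}

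\begin{lemma}\label{vort}
Let $\Omega:=\dd v^\flat+\gamma(q,B)$ and $W_2:=(\nabla S,\nabla q,\Omega)$. Then $DW_2\in\cR_1$.
\end{lemma}
\pf For $\nabla S$ and $\nabla q$, differentiate the second line of \eqref{T}. Next, $Dv^\flat=f-\rho^{-1}\dd p$. The exterior derivative of the last term is in $\cR_1$, and it vanishes in the incompressible case. Hence $D\dd v^\flat\equiv_1\dd f$. By \eqref{Bianchi}, $\dd E\equiv_1-\partial_tB$ and $\dd B\equiv_10$, and the latter gives $\dd\,\mathbf i_vB\equiv_1\nabla_vB$. Thus
\[
\dd f\equiv_1\gamma(q,\dd E-\dd\,\mathbf i_vB)\equiv_1-\gamma(q,DB)\equiv_1-D\gamma(q,B).\quad\blacksquare
\]

\subsection{The sound waves}

\begin{lemma}\label{sound}
In the compressible case, $(\partial_t+\Gamma(u)\cdot\nabla)\Box V\in\cR_2$.
\end{lemma}
\pf On $E$ and $B$, the Weitzenb\"ock formula gives $\nabla^*\nabla\equiv_2\dd^{\cA}\delta^{\cA}+\delta^{\cA}\dd^{\cA}$. By \eqref{T} and \eqref{Bianchi},
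\[
\partial_t^2E\equiv_2-\delta^{\cA}\dd^{\cA}E,\qquad \partial_t^2B\equiv_2-\dd^{\cA}\delta^{\cA}B.
\]
Therefore $\Box E\equiv_2\dd^{\cA}(N-\rho q)\equiv_20$ and $\Box B\equiv_2\delta^{\cA}\dd^{\cA}B=0$. The Leibniz rule now gives $\Box f\in\cR_2$.

Apply $\Box$ to the first equation of \eqref{T}. Up to curvature terms, the commutator $[\Box,\Gamma(u)\cdot\nabla]V$ consists of second derivatives of $\Gamma(u)$ times $\nabla V$, and first derivatives of $\Gamma(u)$ times second derivatives of $V$. All these belong to $\cR_2$.\epf

In the compressible case we set $W_3:=\Box V$ if $\kappa<1$, and $W_3:=\nabla V$ if $\kappa=1$. In the second case $\nabla f$ has order $1$, hence so does $(\partial_t+\Gamma(u)\cdot\nabla)W_3$. In the incompressible case $W_3$ is absent. Finally, let $W_0:=u$. Assign the orders
\[
j_0=j_2=1,\qquad j_1=1-\kappa,\qquad j_3=2\ \text{ if }\kappa<1,\qquad j_3=1\ \text{ if }\kappa=1.
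\]
We have shown that
\begin{equation}\label{good}
(\partial_t+L_i(u))W_i=\Phi_i(z),\qquad\text{with $W_i$ and $\Phi_i$ of order }j_i,
\end{equation}
where $L_0=0$, $L_1$ is independent of $u$, $L_2=\nabla_v$, and $L_3=\Gamma(u)\cdot\nabla$.

\subsection{Recovery of the state}
Define
\[
\cE_r(z):=\sum_i\|W_i(z)\|_{H^{r-j_i}},\qquad \cE(z,z'):=\sum_i\|W_i(z)-W_i(z')\|_{H^{s-1-j_i}}.
\]

\begin{lemma}\label{recover}
Let $z,z'$ be smooth elements of a controlled set with compact set $K$. Then $\|z\|_s$ is bounded in terms of $K$, $\|u\|_{H^{s'}}$, and $\cE_s(z)$ only. Moreover, with $C$ depending on the controlled set,
\[
\|z\|_{s+1}\le C(1+\cE_{s+1}(z)),\qquad \|z-z'\|_{s-1}\le C\,\cE(z,z').
\]
\end{lemma}
\pf We recover the components in the same order for the three estimates.

Since $\dd+\delta$ is elliptic, $W_1$ controls $a$, as well as $E$ and $N$. Then $W_0$ and $W_2$ control $S$, $q$, and $\dd v^\flat=\Omega-\gamma(q,B)$. In the incompressible case this controls $v$. In the compressible case with $\kappa=1$, $W_0$ and $W_3$ control $V$. Once $u$ is known, $\delta E=N-a*E-\rho q$ is controlled as well.

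It remains to recover $V$ in the compressible case with $\kappa<1$. Using \eqref{T} twice,
\begin{equation}\label{boxV}
\Box V=(\Gamma^i\Gamma^j-g^{ij})\nabla_i\nabla_jV+\Psi_0\cdot(\nabla E,\nabla^2a)+\Psi_1,
\end{equation}
where $\Psi_0$ is a smooth function of $(x,u,a)$ and $\Psi_1\in\cR_1$. Consider
\[
\mathcal L(u)(p',w):=\big((\Gamma^i\Gamma^j-g^{ij})\nabla_i\nabla_j(p',w),\ \nabla\dd w^\flat\big).
\]
If $(p',w)$ is in the kernel of its symbol at $\xi\neq0$, then $w$ is parallel to $\xi^\sharp$. By \eqref{symbol}, $\Gamma(u,\xi)$ preserves this two-dimensional space and has on it the eigenvalues $\xi(v)\pm c|\xi|$. These differ from $\pm|\xi|$, because $|\xi(v)|<|1-c||\xi|<(1+c)|\xi|$. So $\Gamma(u,\xi)^2-|\xi|^2$ is invertible there, and \eqref{ell} applies to $\mathcal L(u)$.

For the first estimate take $r=s$ in \eqref{ell}. The term $\Psi_1$ is bounded in $H^{s'-1}\subset H^{s-2}$, and $\Psi_0\cdot(\nabla E,\nabla^2a)$ is bounded in $H^{s-2}$. Both bounds involve only $K$, $\|u\|_{H^{s'}}$, and the fields.

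For the second estimate take $r=s+1$. On the controlled set, $\Psi_0$ and $\Psi_1$ are bounded in $H^{s-1}$, while $(\nabla E,\nabla^2a)$ is bounded in $H^{s-1}$ by $C\cE_{s+1}(z)$.

For the third, subtract the identities \eqref{boxV} for $z$ and $z'$ and take $r=s-1$. The differences of $\Gamma^i\Gamma^j$ and $\Psi_0$ are bounded in $H^{s-2}$ by the $H^{s-2}$ norm of the difference of $(u,a)$. They multiply terms bounded in $H^{s-2}$, so the products are controlled in $H^{s-3}$. The difference of $\Psi_1$ is a combination of the differences of $u$, $a$, and $Y$, with coefficients bounded in $H^{s-1}$. Thus, apart from the difference of the fields, only $\|u-u'\|_{H^{s-2}}$ occurs, and this is part of $\cE(z,z')$.\epf

\section{The Cauchy problem}\label{S4}

\subsection{Estimates for smooth solutions}

\begin{proposition}\label{apriori}
Let $z_0\in X^s$, non-resonant if the fluid is compressible and $\kappa<1$. There are a neighborhood of $z_0$ and $T,C>0$ such that the solutions with smooth data in this neighborhood exist on $[0,T]$, stay in a controlled set, and satisfy
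\begin{equation}\label{three}
\|z(t)\|_{s+1}\le C(1+\|z(0)\|_{s+1}),\qquad \|z(t)-z'(t)\|_{s-1}\le C\|z(0)-z'(0)\|_{s-1}.
\end{equation}
\end{proposition}
\pf Choose a compact neighborhood $K$ of the range of $u_0$, non-resonant if required. Choose the neighborhood of $z_0$ so that $\|z(0)\|_s\le R_0$ and the range of $u(0)$ stays at a fixed distance from the complement of $K$.

Suppose that on $[0,T']$, $T'\le T$, the state $u$ takes values in $K$ and $\|z\|_s\le R$. Then $\partial_tu$ is bounded in $H^{s-1}$, and interpolation gives $\|u(t)-u(0)\|_{H^{s'}}\le C_Rt^{s-s'}$. By \eqref{good} and \eqref{hyp},
\[
\cE_s(z(t))\le C_Ke^{C_Rt}\big(\cE_s(z(0))+C_Rt\big).
\]
If $T$ is small in terms of $R$, then $u$ stays in the interior of $K$, and $\|u\|_{H^{s'}}$ and $\cE_s(z)$ are bounded in terms of $K$ and $R_0$. Lemma \ref{recover} gives $\|z\|_s\le R_1(K,R_0)$. The choice $R=2\max(R_0,R_1)$ closes the continuity argument. So the solution stays in a controlled set as long as it exists in $[0,T]$.

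The first inequality in \eqref{three} now follows from \eqref{good}, \eqref{hyp} with $\vartheta=s+1-j_i$, Lemma \ref{recover}, and Gronwall's lemma. It bounds $(u,a,E,B)$ in $C^1$, so the solution exists on all of $[0,T]$.

For two solutions,
\[
(\partial_t+L_i(u))\big(W_i(z)-W_i(z')\big)=\Phi_i(z)-\Phi_i(z')-\big(L_i(u)-L_i(u')\big)W_i(z').
\]
The last term vanishes for $i=0,1$. For $i=2,3$ it is estimated by $H^{s-1}\cdot H^{s-1-j_i}\subset H^{s-1-j_i}$. The right hand side is thus bounded in $H^{s-1-j_i}$ by $C\|z-z'\|_{s-1}$, and we conclude as before.\epf

\subsection{Passage to the limit}

\begin{theorem}\label{WP}
Let $s>n/2+1$ and $s\le\sigma\le s+1$. The incompressible equations are well posed at every point of $\cP^{s,\sigma}$. The compressible equations are well posed at every non-resonant point, and at every point if $\sigma=s+1$.
\end{theorem}
\pf We follow the method of Bona and Smith [1975], in the frequency envelope form described by Ifrim and Tataru [2023].

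The map $\iota z:=(u,a,E,\delta E)$ embeds $X^r$ in $H^r\times H^{r+\kappa}\times H^{r+\kappa-1}\times H^{r+\kappa-1}$, whose norm we also denote by $\|\cdot\|_r$. It has the left inverse
\[
\varpi(u,a,E,h):=\big(u,a,E+\dd(1+\delta\dd)^{-1}(h-\delta E)\big),
\]
with $v$ replaced by $\mathrm P_ev$ in the incompressible case. This inverse is bounded for each $r$, since $\delta$ of its last component equals $h-(1+\delta\dd)^{-1}(h-\delta E)$.

Let $\Delta_i$, $i\ge0$, be the spectral projector of $\Lambda$ on $[2^i,2^{i+1})$. For a datum $z$, put
\[
z_j(0):=\varpi\sum_{i\le j}\Delta_i\iota z,\qquad c_j:=2^{-j/2}+\sum_i2^{-|i-j|/2}\|\Delta_i\iota z\|_s .
\]
The sequence $(c_j)\in\ell^2$ depends continuously on $z$. For $j$ large, uniformly for $z$ near $z_0$, Proposition \ref{apriori} applies to the smooth data $z_j(0)$. The solutions satisfy
\[
\|z_j(t)\|_{s+1}\le C2^jc_j,\qquad\|z_{j+1}(t)-z_j(t)\|_{s-1}\le C2^{-j}c_j .
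\]
Hence $\|\Delta_i\iota(z_{j+1}-z_j)(t)\|_s\le C2^{-|i-j|}c_j$, and Young's inequality gives
\begin{equation}\label{tail}
\sup_{t\le T}\|z_l(t)-z_j(t)\|_s\le C\Big(\sum_{i\ge j}c_i^2\Big)^{1/2},\qquad l\ge j.
\end{equation}
So $z_j$ converges in $C([0,T];X^s)$ to a solution. It conserves $N$, and thus Gauss' law.

Along a convergent sequence of data, the tails in \eqref{tail} are uniformly small. For fixed $j$, the solutions $z_j$ converge in $X^{s-1}$ and are bounded in $X^{s+1}$, so they converge in $X^s$. This proves continuous dependence.

For any solution in $C([0,T];X^s)$, the state $u$ is $C^1$ in $(t,x)$, and $(a,E,B)$ is bounded and continuous in $H^1$. Since the principal part depends only on $u$, the $L^2$ energy estimate for the difference of $(u,a,E,B)$ gives uniqueness.\epf

\section{Lagrangian formulation in Sobolev classes}\label{S5}

Let $\mathcal Aut^s(P)$ be the group of equivariant $C^1$ diffeomorphisms of $P$ which, in local trivializations, have the form $(x,h)\mapsto(\eta(x),k(x)h)$ with $\eta$ and $k$ of class $H^s$. We use two facts about the group $\mathcal D^s(M)$ of $H^s$ diffeomorphisms. Inversion and the composition $H^s\times\mathcal D^s(M)\to H^s$ are continuous (Inci, Kappeler, and Topalov [2013]). The flow of $v\in C([0,T];H^s)$ is a curve in $\mathcal D^s(M)$ depending continuously on $v$ (Bruveris and Vialard [2017]); by the first fact, this curve is $C^1$.

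Fix $\rho_0>0$ and $S_0$ in $H^s$. Given a curve $\psi$ covering $\eta$, with $\psi(0)=id$, define
\[
U:=\dot\psi\circ\psi^{-1},\quad v:=\dot\eta\circ\eta^{-1},\quad q:=\cA(U)+A_0,\quad \rho:=\frac{\rho_0}{J\eta}\circ\eta^{-1},\quad S:=S_0\circ\eta^{-1},
\]
where $J\eta$ is the Jacobian. We say that $(\psi,A_0,\cA)$ is \textbf{of class} $(s,\sigma)$ on $[0,T]$ if
\[
\psi\in C^1(\mathcal Aut^s(P)),\quad \rho\in C(H^s),\quad A_0\in C(H^{\sigma+1}),\quad a\in C(H^\sigma)\cap C^1(H^{\sigma-1}).
\]
In the incompressible case $\eta$ preserves the Riemannian volume $\mu$, $\rho=1$, and $e$ is omitted. After a change of variables, the action of the Lagrangian of Gay-Balmaz and Ratiu [2008] is
\begin{equation}\label{action}
\int_0^T\!\!\int_M\Big(\tfrac12\rho|v|^2+\tfrac12\rho|q|^2-\rho e(\rho,S)+\tfrac12|E|^2-\tfrac12|B|^2\Big)\mu\,dt .
\end{equation}
A curve is \textbf{critical} if \eqref{action} is stationary under all variations
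\[
\big(\exp(\epsilon Z_t)\circ\psi_t,\ A_0+\epsilon\alpha_0,\ \cA+\epsilon\alpha\big).
\]
Here $Z_t$ is a $G$-invariant vector field on $P$, and $Z$, $\alpha_0$, $\alpha$ are smooth and vanish near $t=0$ and $t=T$. In the incompressible case $Z_t$ covers a divergence free field. For smooth curves this is Hamilton's principle, so part (i) below contains the smooth reduction theorem.

\begin{theorem}\label{red}
Let $s>n/2+1$ and $s\le\sigma\le s+1$.
\begin{enumerate}
\item[(i)] A curve of class $(s,\sigma)$ is critical if and only if $(v,\rho,S,q,A_0,\cA)$ solves the Euler-Yang-Mills equations.
\item[(ii)] Fix $A_0\in C([0,1];H^{\sigma+1})$ and $z_0\in\cP^{s,\sigma}$, non-resonant if the fluid is compressible and $\sigma<s+1$. There is $T>0$ such that each $z$ near $z_0$ is the initial state of a unique critical curve of class $(s,\sigma)$ on $[0,T]$ with this $A_0$. The curve depends continuously on $z$.
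\end{enumerate}
\end{theorem}
\pf (i) The variables $U$, $\rho$, $S$, $q$ are continuous in time with values in $H^s\subset C^1$. The variation acts on $U$, $\rho$, $S$ through smooth maps, so we may differentiate \eqref{action} under the integral. Denote the derivative at $\epsilon=0$ by a prime.

First vary $\psi$. Let $w$ be the projection of $Z$ to $M$, and $\zeta:=\cA(Z)$. With the Jacobi-Lie bracket,
\[
U'=\partial_tZ+[U,Z],\quad v'=\partial_tw+[v,w],\quad\rho'=-\Div(\rho w),\quad S'=-\dd S(w).
\]
The pointwise formula for $\cA([U,Z])$ in Gay-Balmaz and Ratiu [2008, Lemma 5.2] involves only first derivatives, so it remains valid. It gives
\[
q'=\partial_t\zeta+\nabla^{\cA}_v\zeta+[A_0-q,\zeta]-\nabla^{\cA}_wq+E(w)+B(w,v).
\]
Now $\gamma(q,[q,\zeta])=0$ and $-(\rho e)'=\Div(\rho ew)+p\Div w$. The terms containing $\rho'$, $\nabla_wv$, and $\nabla^{\cA}_wq$ in the variation of the kinetic energy add up to $-\frac12\Div\big(\rho(|v|^2+|q|^2)w\big)$. Hence the first variation is
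\[
\int_0^T\!\!\int_M\Big(\rho g(v,\partial_tw+\nabla_vw)+p\Div w+\rho f(w)+\rho\gamma\big(q,\partial_t\zeta+\nabla^{\cA}_v\zeta+[A_0,\zeta]\big)\Big)\mu\,dt .
\]
For $w=0$ the section $\zeta$ is smooth and arbitrary, and we get the weak form of the conservation law for $\rho q$. By density it holds for all $C^1$ test sections, in particular for $\zeta=\cA(Z)$ with any $Z$. What remains is the weak form of the balance law for $\rho v$. In the incompressible case the pressure is supplied by the Hodge decomposition. The second line of \eqref{EYM} holds by the definition of $\rho$ and $S$. Given this line, the two laws are equivalent to the first and third lines.

The variations of $A_0$ and $\cA$ give
\[
\int_0^T\!\Big(\langle\rho q,\alpha_0+\alpha(v)\rangle+\langle E,\dd^{\cA}\alpha_0-\partial_t\alpha+[\alpha,A_0]\rangle-\langle B,\dd^{\cA}\alpha\rangle\Big)dt,
\]
with $L^2$ pairings. This is the weak form of the last line of \eqref{EYM}. Conversely, \eqref{EYM} makes both first variations vanish.

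(ii) Solve $\partial_th=-A_0h$, $h(0)=id$, in the Hilbert Lie group of $H^{\sigma+1}$ gauge transformations. Pull-back by $h$ is a homeomorphism from the solutions of \eqref{EYM} with the given $A_0$ to those with $A_0=0$, and it preserves the initial state. So Theorem \ref{WP} gives a unique solution of \eqref{EYM}, continuous in $z$.

Let $U\in C([0,T];H^s)$ be the invariant vector field covering $v$ with $\cA(U)=q-A_0$, and let $\psi$ be its flow. It covers the flow $\eta\in C^1([0,T];\mathcal D^s(M))$ of $v$. In local trivializations and over short time intervals, its fiber component solves $\partial_tk=(U^{\rm vert}\circ\eta)k$. This is an ordinary differential equation in the group of $G$-valued $H^s$ maps, whose coefficient is continuous in $(t,z)$. Thus $\psi\in C^1([0,T];\mathcal Aut^s(P))$, and it depends continuously on $z$. By (i) the curve is critical. Any critical curve with the same data has the same $U$, hence the same $\psi$.\epf

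\section{Optimality of the exponents}\label{S6}

In this section $\sigma\ge1$ is arbitrary. A bar denotes a fixed smooth solution satisfying Gauss' law, and a hat denotes the difference between another solution and this one. We put $F:=(a,E,B)$.

\subsection{High frequency perturbations}
Fix an even integer $m>\max(s,\sigma)+1$. For $\lambda\ge1$ let $|W|_\lambda:=\|W\|_{L^2}+\lambda^{-m}\|W\|_{H^m}$.

\begin{lemma}\label{pert}
Consider smooth data with $|\hat u(0)|_\lambda\le\alpha_1$ and $|\hat F(0)|_\lambda\le\alpha_2$, and times $t_\lambda\to0$. Suppose that $\lambda^{n/2+1}(\alpha_1+t_\lambda\alpha_2)+\lambda^{n/2}\alpha_2\to0$ as $\lambda\to\infty$. Then, for large $\lambda$, the solution exists on $[0,t_\lambda]$, and
\[
|\hat u(t)|_\lambda\le C(\alpha_1+t\alpha_2),\qquad|\hat F(t)|_\lambda\le C(\alpha_2+t\alpha_1),\qquad\|\hat u\|_{C^1}+\|\hat F\|_{L^\infty}\to0 .
\]
The constant $C$ depends only on the barred solution and on $m$.
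\end{lemma}
\pf Suppose that $\|\hat u\|_{C^1}+\|\hat F\|_{L^\infty}$ is below a small fixed constant. The principal part of the system is block diagonal in $(u,F)$ and depends only on $u$. The energy and Moser estimates therefore give
\[
\|\hat u(t)\|\le C\|\hat u(0)\|+C\int_0^t(\|\hat u\|+\|\hat F\|),
\]
and the same inequality for $\hat F$, both in $L^2$ and in $H^m$. In the incompressible case we differentiate with powers of the Hodge Laplacian, which commute with $\mathrm P_e$, so the pressure drops out. Gronwall's lemma gives the first two bounds. Since $\|W\|_{C^j}\le C\lambda^{n/2+j}|W|_\lambda$ for $j=0,1$, they imply the third, which closes the continuity argument. The $H^m$ bound allows the solution to be continued.\epf

Under these bounds, with $\hat f:=\gamma\big(\bar q,\hat E(\cdot)+\hat B(\cdot,\bar v)\big)$, we have pointwise
\begin{gather}
\partial_t\hat V+\Gamma(\bar u)\cdot\nabla\hat V=(0,\hat f^\sharp)+O(|\hat u|),\label{linV}\\
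\partial_t\hat E-\delta\hat B=O(|\hat u|+|\hat F|),\qquad\partial_t\hat B+\dd\hat E=O(|\hat F|).\label{linF}
\end{gather}
In the incompressible case only the velocity component of \eqref{linV} is kept.

\subsection{Light waves in a thin slab}
Let $x_0$ be a point with $\bar q(0,x_0)\neq0$. Let $\phi$ be the signed distance to a hypersurface through $x_0$, and put $\nu:=\grad\phi$, so that $|\nu|=1$. Complete $\phi$ to coordinates $(\phi,y)$ centered at $x_0$. Near $x_0$ choose a unit one-form $\theta$ with $\theta(\nu)=0$, and a section $\zeta$ of $\Ad P$ with $\zeta(x_0)=\bar q(0,x_0)$.

Take $b=\partial_1^mb_0\neq0$, with $b_0$ smooth and supported in the unit ball of $\mathbb R^n$. For an integer $k\ge1$, put
\[
\tau:=\lambda^{-1/(k+1)},\qquad\beta_\pm(t,x):=\lambda^{1/2}\tau^{(1-n)/2}\,b\big(\lambda(\phi\mp t),y/\tau\big),\qquad\beta:=\beta_\pm|_{t=0}.
\]
Note that $\lambda\tau\to\infty$. For $0\le t\le\tau$, the $L^2$ norm of $\beta_\pm$ is bounded below. For any smooth tensor $\chi$,
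\begin{equation}\label{beta}
\|\chi\beta_\pm\|_{H^j}\le C_\chi\lambda^j,\qquad -m\le j\le m.
\end{equation}
For $j=-m$ this follows by integrating by parts in $\phi$, and the intermediate cases follow by interpolation. The same bound holds with $b$ replaced by any of its derivatives.

Let $\Pi$ be the $L^2$ projector onto the kernel of $\delta^{\bar\cA(0)}$ in $\Omega^1(M,\Ad P)$. It is a pseudodifferential operator of order zero, and $\|(1-\Pi)\omega\|_{L^2}\le C\|\delta^{\bar\cA(0)}\omega\|_{H^{-1}}$. For $\alpha>0$ we perturb the datum by
\begin{equation}\label{data}
\hat u(0)=0,\qquad\hat a(0)=0,\qquad\hat E(0)=2\alpha\,\Pi(\beta\,\theta\otimes\zeta).
\end{equation}
This preserves Gauss' law. Since $\theta(\nu)=0$, the codifferential of $\beta\,\theta\otimes\zeta$ does not differentiate $\beta$ in $\phi$. Thus \eqref{beta} gives
\begin{equation}\label{data2}
\|\hat E(0)-2\alpha\beta\,\theta\otimes\zeta\|_{L^2}\le\frac{C\alpha}{\lambda\tau},\qquad\|\hat E(0)\|_{H^j}\le C\alpha\lambda^j\quad(0\le j\le m).
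\end{equation}
Below, $\epsilon$ is a small fixed number, and $c_0>0$ and $C$ do not depend on $\epsilon$ or $\lambda$.

\begin{proposition}\label{low}
If $\sigma<s$, there is norm inflation at every smooth point with $q\not\equiv0$, in both the compressible and the incompressible case.
\end{proposition}
\pf Take $k=1$, $\alpha=\lambda^{1-s}\log\lambda$, and $t_\lambda=\epsilon/\lambda$. Then $\hat E(0)\to0$ in $H^{\sigma-1}$. Lemma \ref{pert} applies with $\alpha_1=0$ and $\alpha_2=C\alpha$, because $s>n/2+1$. By \eqref{linF}, $(\hat E,\hat B)$ differs from its initial value by at most $C\alpha\lambda t$ in $L^2$.

Let $w:=\mathrm P_e(\beta\theta^\sharp)$. As above, $\|w-\beta\theta^\sharp\|_{L^2}\le C\lambda^{-1/2}$ and $\|w\|_{H^j}\le C\lambda^j$ for $|j|\le m$. Pair the velocity equation in \eqref{linV} with $w$ and integrate by parts. The transport and pressure terms contribute at most $C\lambda\|\hat u\|_{L^2}\le C\alpha\lambda t$; in the incompressible case the pressure contributes nothing. Hence
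\[
\frac d{dt}\langle\hat v,w\rangle=2\alpha\int_M\gamma(\bar q,\zeta)\beta^2\mu+O\big(\alpha(\lambda t+\lambda^{-1/2})\big)\ge c_0\alpha
\]
on $[0,t_\lambda]$, for $\epsilon$ small and $\lambda$ large. Since $\|w\|_{H^{-s}}\le C\lambda^{-s}$, we get $\|\hat v(t_\lambda)\|_{H^s}\ge C^{-1}\epsilon\log\lambda$.\epf

\subsection{Resonance between light and sound}
Now let the fluid be compressible. A point $x_0$ is \textbf{strictly resonant} for a datum if $q(x_0)\neq0$ and $|v|>|1-c|$ at $x_0$. At such a point we can choose the unit vector $\nu(x_0)$ so that $g(v,\nu)=1-c$. Then $v$ is not parallel to $\nu$, and we can choose $\theta$ with $\theta(v)>0$ at $x_0$. With these choices, the function
\[
H:=g(\bar v,\nu)+\bar c-1
\]
vanishes at $(0,x_0)$. It measures how far the light front $\Sigma:=\{t=\phi(x)\}$ is from being a sound front. We say that the resonance has \textbf{order at least} $k$ if $H(\phi(x),x)=O(|x|^k)$, in coordinates centered at $x_0$. The order is always at least $1$.

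\begin{proposition}\label{res}
Suppose that a smooth datum has a strictly resonant point of order at least $k$. Then there is norm inflation at this datum for all $\sigma<s+k/(k+1)$.
\end{proposition}
\pf Use \eqref{data} with $\alpha=\lambda^{-s}\tau^{-1}\log\lambda$, and take $t_\lambda=\epsilon\tau$. By \eqref{data2},
\[
\|\hat E(0)\|_{H^{\sigma-1}}\le C\lambda^{\sigma-s-k/(k+1)}\log\lambda\to0 .
\]
Since $\tau^{-1}\le\lambda$, Lemma \ref{pert} applies. It gives $\|\hat u\|_{L^2}\le C\alpha t$ and $\|\hat F\|_{L^2}\le C\alpha$.

We first approximate the field. Put
\[
E_1:=\alpha(\beta_++\beta_-)\,\theta\otimes\zeta,\qquad B_1:=\alpha(\beta_+-\beta_-)(\dd\phi\wedge\theta)\otimes\zeta .
\]
In $\partial_tE_1-\delta B_1$ and $\partial_tB_1+\dd E_1$ the terms containing $\lambda\partial_1b$ cancel, because $|\nu|=1$ and $\theta(\nu)=0$. What is left is $O(\alpha/\tau)$ in $L^2$. By \eqref{linF}, \eqref{data2}, and the $L^2$ energy estimate, $(\hat E,\hat B)$ differs from $(E_1,B_1)$ by $O\big(\alpha(t/\tau+(\lambda\tau)^{-1})\big)$ in $L^2$. With an error of the same size,
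\begin{equation}\label{force}
\hat f(\nu)=\alpha\,\gamma(\bar q,\zeta)\,\theta(\bar v)\,(\beta_+-\beta_-)
\end{equation}
on the support of $\beta_+$.

Next consider the acoustic variable $R:=\hat p/(\bar\rho\bar c)+g(\hat v,\nu)$. By \eqref{symbol} and \eqref{linV},
\[
(\partial_t+\nabla_{\bar v})R=-\bar c\Div\hat v-\bar\rho^{-1}\dd\hat p(\nu)+\hat f(\nu)+O(|\hat u|).
\]
Let $\beta_+'$ be defined like $\beta_+$, with $\partial_1b$ in place of $b$. Up to errors $O(\tau^{-1})$ in $L^2$,
\[
(\partial_t+\nabla_{\bar v})\beta_+=\lambda\big(g(\bar v,\nu)-1\big)\beta_+',\qquad\dd\beta_+=\lambda\beta'_+\dd\phi .
\]
For $I(t):=\int_M\beta_+R\,\mu$, an integration by parts therefore gives
\[
\frac{dI}{dt}=\int_M\big(\lambda H\beta_+'R+\beta_+\hat f(\nu)\big)\mu+O\big(\tau^{-1}\|\hat u\|_{L^2}\big).
\]
The support of $\beta_+'$ lies within $C\lambda^{-1}$ of $\Sigma$ and within $C\tau$ of $(0,x_0)$. There $\lambda|H|\le C(1+\lambda\tau^k)\le C\tau^{-1}$, so the term containing $H$ has the size of the error. By \eqref{force},
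\[
\frac{dI}{dt}=\alpha\int_M\gamma(\bar q,\zeta)\theta(\bar v)\beta_+(\beta_+-\beta_-)\mu+O\big(\alpha(t/\tau+(\lambda\tau)^{-1})\big).
\]
For $t>1/\lambda$ the supports of $\beta_+$ and $\beta_-$ are disjoint, and $\gamma(\bar q,\zeta)\theta(\bar v)$ is positive near $(0,x_0)$. Since $I(0)=0$, we obtain $I(\epsilon\tau)\ge c_0\alpha\epsilon\tau$ for $\epsilon$ small and $\lambda$ large. On the other hand, $|I|\le C\lambda^{-s}\|\hat u\|_{H^s}$ by \eqref{beta}. Hence $\|\hat u(\epsilon\tau)\|_{H^s}\ge C^{-1}\epsilon\log\lambda$.\epf

Resonances of arbitrarily high order occur on every manifold, for every equation of state.

\begin{lemma}\label{jets}
Let $x_0$ be strictly resonant for a smooth datum, and let $k\ge1$. The initial velocity can be changed, keeping its value at $x_0$, so that the resonance has order at least $k$.
\end{lemma}
\pf Use normal coordinates at $x_0$ with $\nu(x_0)=\partial_1$, and put $v_*:=\bar v(0,x_0)$. Suppose that the order is at least $j\ge1$. Add to the initial velocity a field which, near $x_0$, is a homogeneous polynomial $w$ of degree $j$ with $\sum_i\partial_iw^i=0$. Gauss' law does not involve $v$, so it still holds.

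Computing time derivatives from the equations, we see that $(\hat u,\hat F)$ vanishes to order $j$ at $(0,x_0)$. Its homogeneous Taylor part of degree $j$ solves the principal part of the system, with coefficients frozen at $(0,x_0)$. This polynomial is determined by its value at $t=0$. By \eqref{symbol} it is $\hat v=w(x-tv_*)$, with all other components zero. Thus $H(\phi(x),x)$ changes by
\[
w^1(x-x^1v_*)+O(|x|^{j+1}).
\]
The linear map $x\mapsto x-x^1v_*$ has determinant $1-v_*^1=\bar c(0,x_0)\neq0$. The component $w^1$ can be any homogeneous polynomial of degree $j$: take $w^2:=-\int_0^{x^2}\partial_1w^1\,dx^2$ and the remaining components zero. So we can cancel the part of degree $j$ in $H(\phi(x),x)$. The lemma follows by induction.\epf

\subsection{Connections of higher regularity}

\begin{proposition}\label{high}
Let $\sigma>s+1$. In both the compressible and the incompressible case, there is norm inflation at every smooth point with $v=0$, $q=0$, and constant $\rho$ and $S$.
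\end{proposition}
\pf The barred fluid stays at rest and uncharged. Let $h$ be an $L^2$-normalized eigensection of $\delta^{\bar\cA(0)}\dd^{\bar\cA(0)}$ on $\Ad P$, with eigenvalue $\lambda^2\to\infty$. Then $\|h\|_{H^j}\le C_j\lambda^j$ for all real $j$. Put
\[
\ell:=\max(s,\sigma-2)<\sigma-1,\qquad\alpha:=\lambda^{-\ell}/\log\lambda,\qquad t_\lambda:=1/\log\lambda .
\]
Perturb only $q$ and $E$, by $\rho q(0)=\alpha h$ and $\hat E(0)=-\alpha\lambda^{-2}\dd^{\bar\cA(0)}h$. Gauss' law holds, and the perturbation tends to zero in $H^s\times H^\sigma\times H^{\sigma-1}$. Lemma \ref{pert} gives $|\hat u|_\lambda\le C\alpha$ and $\|\hat F\|_{L^2}=o(\alpha)$ on $[0,t_\lambda]$.

From $\partial_t(\rho q)=\delta^{\cA}(\rho q\otimes v^\flat)$ we get
\[
\Big|\frac d{dt}\langle\rho q,h\rangle\Big|\le C\lambda\|v\|_{L^\infty}\|q\|_{L^2}\le C\lambda^{n/2+1}\alpha^2=o(\alpha).
\]
By \eqref{fields} with $N=0$, we have $\partial_t\delta\hat a=\rho q+O(|\hat F|)$. Therefore $\langle\delta\hat a(t_\lambda),h\rangle=\alpha t_\lambda(1+o(1))$, and
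\[
\|\hat a(t_\lambda)\|_{H^\sigma}\ge C^{-1}\lambda^{\sigma-1-\ell}(\log\lambda)^{-2}\to\infty.\quad\blacksquare
\]

\subsection{Summary}
One more observation is needed to reach data that are not smooth.

\begin{lemma}\label{dense}
For $s\le\sigma\le s+1$, smooth points are dense in $\cP^{s,\sigma}$.
\end{lemma}
\pf Approximate $z$ in $X^s$ by smooth $z_j$, as in the proof of Theorem \ref{WP}. Then $N_j:=N(z_j)\to0$ in $H^{\sigma-1}$. The operator $1+\delta^{\cA}\dd^{\cA}:H^{\sigma+1}\to H^{\sigma-1}$ depends continuously on $a\in H^\sigma$. It is injective and is a compact perturbation of $1+\delta\dd$, hence it is invertible. So the smooth sections $h_j:=(1+\delta^{\cA_j}\dd^{\cA_j})^{-1}N_j$ tend to zero in $H^{\sigma+1}$. Replacing $E_j$ by $E_j-\dd^{\cA_j}h_j$ and $q_j$ by $q_j-h_j/\rho_j$ restores Gauss' law.\epf

We can now state the complete result.

\begin{theorem}\label{main}
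Let $n\ge2$, $s>n/2+1$, and $\sigma\ge1$.
\begin{enumerate}
\item[(i)] The incompressible equations are well posed at every point of $\cP^{s,\sigma}$ if $s\le\sigma\le s+1$. For any other $\sigma$ there is norm inflation at some smooth point.
\item[(ii)] The compressible equations are well posed at every point of $\cP^{s,\sigma}$ if $\sigma=s+1$. For any other $\sigma$ there is norm inflation at some smooth point.
\item[(iii)] If $s\le\sigma\le s+1$, the compressible equations are well posed at every non-resonant point. If $s\le\sigma<s+1/2$, there is norm inflation at every other point.
\end{enumerate}
In each case of well-posedness, the solutions are exactly the reductions of the critical curves of class $(s,\sigma)$ with $A_0=0$.
\end{theorem}
\pf The positive statements are Theorems \ref{WP} and \ref{red}.

Take a smooth point and $x_0\in M$. We can add to $E$ an arbitrarily small smooth $\omega$ with $\delta^{\cA}\omega(x_0)\ne0$, and subtract $\rho^{-1}\delta^{\cA}\omega$ from $q$. This preserves Gauss' law and allows us to make $q(x_0)\neq0$. Also, Gauss' law does not restrict $v$. So there are smooth points satisfying the hypothesis of Proposition \ref{low}, and smooth points that are strictly resonant somewhere. Any smooth connection with $E=0$ gives a point as in Proposition \ref{high}.

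Propositions \ref{low} and \ref{high} now cover $\sigma<s$ and $\sigma>s+1$ in (i) and (ii). For $s\le\sigma<s+1$ in (ii), choose $k$ with $\sigma<s+k/(k+1)$, and apply Lemma \ref{jets} and Proposition \ref{res}.

For (iii), suppose that $|v|\ge|1-c|$ at some $x_0$. By Lemma \ref{dense} and the two modifications above, the datum is a limit of smooth data for which $x_0$ is strictly resonant. Proposition \ref{res} with $k=1$ applies to these, and the set of points of norm inflation is closed.\epf

\noindent\textbf{Remark.} Three questions are not settled here.
\begin{enumerate}
\item[(1)] For $s+1/2\le\sigma<s+1$, Proposition \ref{res} gives a sufficient condition for norm inflation at a given resonant datum. We do not prove a converse.
\item[(2)] The bound $\sigma\le s+1$ concerns the connection when $A_0$ is prescribed. We make no claim about gauges in which $A_0$ is determined by the solution.
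\item[(3)] For $s\le n/2+1$, maps of class $H^s$ need not be $C^1$, and the configuration space of \S\ref{S5} is not available. At $s=n/2+1$ the uncharged incompressible equations are already ill posed on $\mathbb R^2$ and $\mathbb R^3$ (Bourgain and Li [2015]).
\end{enumerate}

\section*{References}
{\footnotesize
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bona, J. L. and R. Smith [1975], The initial-value problem for the Korteweg-de Vries equation, \textit{Philos. Trans. Roy. Soc. London Ser. A} \textbf{278}, 555--601.

Bouchut, F., F. Golse, and C. Pallard [2004], Nonresonant smoothing for coupled wave + transport equations and the Vlasov-Maxwell system, \textit{Rev. Mat. Iberoamericana} \textbf{20}, 865--892.

Bourgain, J. and D. Li [2015], Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, \textit{Invent. Math.} \textbf{201}, 97--157.

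Bruveris, M. and F.-X. Vialard [2017], On completeness of groups of diffeomorphisms, \textit{J. Eur. Math. Soc.} \textbf{19}, 1507--1544.

Choquet-Bruhat, Y. [1992], Fluides charg\'es non ab\'eliens de conductivit\'e infinie, \textit{C. R. Acad. Sci. Paris S\'er. I} \textbf{314}, 87--91.

Eardley, D. M. and V. Moncrief [1982], The global existence of Yang-Mills-Higgs fields in 4-dimensional Minkowski space I, \textit{Comm. Math. Phys.} \textbf{83}, 171--191.

Ebin, D. G. and J. E. Marsden [1970], Groups of diffeomorphisms and the motion of an incompressible fluid, \textit{Ann. of Math.} \textbf{92}, 102--163.

Gay-Balmaz, F. and T. S. Ratiu [2008], Reduced Lagrangian and Hamiltonian formulations of Euler-Yang-Mills fluids, \textit{J. Symplectic Geom.} \textbf{6}, 189--237; arXiv:0903.4287.

Gay-Balmaz, F., C. Tronci, and C. Vizman [2010], Geometric dynamics on the automorphism group of principal bundles: geodesic flows, dual pairs and chromomorphism groups, arXiv:1006.0650.

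Gibbons, J., D. D. Holm, and B. Kupershmidt [1983], The Hamiltonian structure of classical chromohydrodynamics, \textit{Physica D} \textbf{6}, 179--194.

Glassey, R. T. and W. A. Strauss [1986], Singularity formation in a collisionless plasma could occur only at high velocities, \textit{Arch. Rational Mech. Anal.} \textbf{92}, 59--90.

Houamed, H. [2026], Charge-free well-posedness and charge-driven norm inflation for the Euler-Maxwell system, arXiv:2609.24481.

Ifrim, M. and D. Tataru [2023], Local well-posedness for quasi-linear problems: a primer, \textit{Bull. Amer. Math. Soc.} \textbf{60}, 167--194.

Inci, H., T. Kappeler, and P. Topalov [2013], On the regularity of the composition of diffeomorphisms, \textit{Mem. Amer. Math. Soc.} \textbf{226}, no. 1062.

Ionescu, A. and V. Lie [2016], Long term regularity of the one-fluid Euler-Maxwell system in 3D with vorticity, arXiv:1611.03756.

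Kato, T. [1975], The Cauchy problem for quasi-linear symmetric hyperbolic systems, \textit{Arch. Rational Mech. Anal.} \textbf{58}, 181--205.

Kato, T. and G. Ponce [1988], Commutator estimates and the Euler and Navier-Stokes equations, \textit{Comm. Pure Appl. Math.} \textbf{41}, 891--907.

Lannes, D. [2006], Sharp estimates for pseudo-differential operators with symbols of limited smoothness and commutators, \textit{J. Funct. Anal.} \textbf{232}, 495--539.

Molitor, M. [2012], The group of unimodular automorphisms of a principal bundle and the Euler-Yang-Mills equations, arXiv:1204.5310.

Taylor, M. E. [2011], \textit{Partial Differential Equations III: Nonlinear Equations}, second edition, Springer.

Xu, J. [2011], Global classical solutions to the compressible Euler-Maxwell equations, arXiv:1109.5447.
\par}

\end{document}
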